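\documentclass[aps,onecolumn,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\allowdisplaybreaks

\title{Sharp limits on Breit-Wigner resonance scattering by monotone wells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Breit-Wigner fit $\tan\delta=\Gamma_1/(E_1-E)$ to a phase shift that passes through $\pi/2$ predicts a pole at $E_{\rm BW}=E_1-i\Gamma_1$. For several square wells Mannheim found numerically that $\Gamma_1$ is negative and that $E_{\rm BW}$ is not an energy eigenvalue. We determine what holds for s-wave scattering by an arbitrary short-range, attractive, monotone potential. With $E$ measured from threshold we prove that $E\,d\delta/dE<1/4$, whatever the depth, range or shape of the well. The constant is best possible. The Breit-Wigner parameters that such wells produce are exactly those with $\Gamma_1<0$ or $\Gamma_1>4E_1$, and $E_{\rm BW}$ can be an outgoing eigenvalue exactly when $\Gamma_1>4E_1$. No narrow Breit-Wigner amplitude approximates the true amplitude, even if its parameters are those of a true pole. For the square well we prove that $E_{\rm BW}$ is not an eigenvalue at any depth, and we count the continuum resonances exactly. Their number equals the number of bound states except in an explicit set of narrow windows of depths, where the excess is unbounded.
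\end{abstract}
\maketitle

\section{Introduction}
\label{S1}

Two pairs of numbers are commonly attached to a scattering resonance. The first is read off at real energy, by fitting $\tan\delta=\Gamma_1/(E_1-E)$ where the phase shift passes through an odd multiple of $\pi/2$. The second is the complex energy $E_2-i\Gamma_2$ at which the Schr\"odinger equation has a purely outgoing solution. Mannheim \cite{Mannheim2026a} (see also \cite{Mannheim2025,Mannheim2026b}) compared the two numerically for square wells of a few depths. He found that $\Gamma_1$ was always negative, that $E_{\rm BW}=E_1-i\Gamma_1$ was not an eigenvalue, and that there were as many real energy resonances as bound states. He proposed that the Breit-Wigner form is recovered when $E_2$ and $\Gamma_2$ are used in place of $E_1$ and $\Gamma_1$. One would like to know which of these statements hold at every depth, and which survive a change in the shape of the well.

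To answer these questions we study s-wave scattering by {\it monotone wells}, by which we mean potentials such that
\begin{align}
V(r)\leq 0,\qquad V(r)~\text{is nondecreasing for}~r>0,\qquad \int_0^\infty r|V(r)|\,dr<\infty.
\label{1.1}
\end{align}
The square, Woods-Saxon, Gaussian, exponential and Yukawa wells are all of this type. We set $\hbar=2m=1$, measure $E=k^2$ from threshold, and use $\Gamma$ for half-widths. (In \cite{Mannheim2026a} energies are measured from the bottom of the well.) Our basic result is that every monotone well obeys
\begin{align}
E\frac{d\delta}{dE}<\frac14\qquad\text{for all}~E>0,
\label{1.2}
\end{align}
and that the constant cannot be lowered. From this bound and from explicit constructions we obtain a complete classification. For any $E_1>0$,
\begin{align}
\text{some monotone well has Breit-Wigner parameters}~(E_1,\Gamma_1)&\iff \Gamma_1<0~~\text{or}~~\Gamma_1>4E_1,
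\label{1.3}\\
\text{some such well also has}~E_{\rm BW}~\text{as an outgoing eigenvalue}&\iff \Gamma_1>4E_1.
\label{1.4}
\end{align}
Thus an eigenvalue with $\Gamma_2\leq 4E_2$ is never a Breit-Wigner pole, and the restriction to this sector is necessary. Replacing $E_1,\Gamma_1$ by $E_2,\Gamma_2$ does not restore the Breit-Wigner amplitude either. For every monotone well and all $0<\Gamma\leq E_0/2$, the amplitude $f=e^{i\delta}\sin\delta$ satisfies
\begin{align}
\max_{|E-E_0|\leq\Gamma}\left|f(E)-\frac{\Gamma}{E_0-i\Gamma-E}\right|>0.6,
\label{1.5}
\end{align}
although both terms have modulus at most one.

For the square well we can say more. We prove that at every depth, for every real energy resonance and every outgoing eigenvalue,
\begin{align}
E_1=E_2\quad\Longrightarrow\quad \Gamma_2<0.86\,|\Gamma_1|.
\label{1.6}
\end{align}
Hence $E_{\rm BW}$ is never equal to $E_2-i\Gamma_2$ or to its conjugate. This establishes the main claim of \cite{Mannheim2026a} for all square wells, while (\ref{1.4}) shows that the claim can fail for other shapes. We also show that a square well with $N$ bound states has exactly $N+N_+$ resonances of negative width and $N_+$ of positive width, where $N_+$ is the number of the intervals (\ref{4.3}) that contain its depth. The rule $N_+=0$ found in \cite{Mannheim2026a} holds for most depths, but $N_+$ is unbounded.

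There is a long history to these questions. The poles of the square well were mapped out by Nussenzveig \cite{Nussenzveig1959}. McVoy, Heller and Bolsterli \cite{McVoy1967} stressed that a falling phase shift can produce large nonresonant maxima. Luna-Acosta et al.\ \cite{Luna2016} gave the square well time delay in closed form, showed numerically that it is positive at its local maxima, and reviewed the dispute over whether this well has true resonances. For general potentials, Wigner's causality inequality \cite{Wigner1955} bounds $d\delta/dE$ from below in terms of the range, and further bounds on phase shifts are in \cite{Calogero1967}. Monotonicity has been used to bound the number of bound states \cite{Calogero1965}. Lower bounds on pole widths that depend on the size of the potential are given in \cite{Harrell1982,Hitrik1999}. We are not aware of an earlier statement of (\ref{1.2}), which contains no parameter of the potential, or of (\ref{1.3})--(\ref{1.6}) and (\ref{4.3}).

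The plan of the paper is as follows. Sec.~\ref{S2} fixes definitions and recalls two standard identities. In Sec.~\ref{S3} we prove (\ref{1.2})--(\ref{1.5}). In Sec.~\ref{S4} we count the square well resonances and prove (\ref{1.6}). Sec.~\ref{S5} contains some final comments. In an appendix we use (\ref{1.2}) to keep the complex poles of a monotone well away from the real momentum axis, by an amount that does not depend on the depth.

\section{The Standard Breit-Wigner Approach}
\label{S2}

Let $u$ be the real solution of
\begin{align}
-u''+Vu=k^2u,\qquad u(0)=0,\qquad u\sim\pm\sin(kr+\delta)\quad(r\to\infty).
\label{2.1}
\end{align}
A prime on a wave function denotes $d/dr$, while $\delta'=d\delta/dk$. Following \cite{Mannheim2026a} we call $E_1=k_1^2>0$ a {\it continuum resonance} if $\tan\delta$ has a simple pole there. Matching the residue to that of $\Gamma_1/(E_1-E)$ gives
\begin{align}
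\Gamma_1=\left(\frac{d\delta}{dE}\right)^{-1}_{E=E_1}=\frac{2k_1}{\delta'(k_1)}.
\label{2.2}
\end{align}
The width is positive when the phase shift is rising and negative when it is falling.

Suppose that $V$ vanishes for $r>a$. From (\ref{2.1}) we have $(u'\partial_ku-u\,\partial_ku')'=2ku^2$. Integrating up to any $R\geq a$ gives Wigner's identity \cite{Wigner1955}
\begin{align}
\delta'(k)=\int_0^R(2u^2-1)\,dr+\frac{\sin2(kR+\delta)}{2k}.
\label{2.3}
\end{align}

For such a potential we call $p^2=E_2-i\Gamma_2$ an {\it outgoing eigenvalue} if $p=\kappa-i\gamma$ with $\kappa>0$, and the Schr\"odinger equation at energy $p^2$ has a solution $g$ with $g(0)=0$ and $g=e^{ip(r-a)}$ for $r\geq a$. These solutions are the Gamow vectors, and the $p^2$ are the energies called $E_{PT}$ in \cite{Mannheim2026a}. Integrating $[{\rm Im}(g^*g')]'=2\kappa\gamma|g|^2$ over $(0,a)$ gives
\begin{align}
2\gamma\int_0^a|g|^2\,dr=1.
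\label{2.4}
\end{align}
Therefore $\gamma>0$ and $\Gamma_2=2\kappa\gamma>0$.

\section{Monotone Wells}
\label{S3}

\subsection{General features}

The idea is to write the scattering solution exactly as $A\sin\theta(r)$, with an amplitude that is piecewise constant and nondecreasing and a phase that is concave.

Fix $k>0$, take $u'(0)>0$, and put $Q=k^2-V$. Then $Q$ is nonincreasing and $Q\geq k^2$. Let $0=z_0<z_1<\cdots$ be the zeros of $u$. On $(z_{j-1},z_j)$ the function $|u|$ is strictly concave, so it has a single maximum $A_j$, at a point $c_j$. Since $(u'^2)'=-Q(u^2)'$, on this interval we can define $\Omega>0$ for $r\neq c_j$ by
\begin{align}
\Omega^2(r)=\frac{u'^2}{A_j^2-u^2}=\frac{\int_r^{c_j}Q\,(u^2)'\,ds}{\int_r^{c_j}(u^2)'\,ds}.
\label{3.1}
\end{align}
The weight $(u^2)'$ has one sign between $r$ and $c_j$, so $\Omega^2(r)$ is an average of $Q$ over that interval. Hence
\begin{align}
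Q(r)\geq\Omega^2(r)\geq Q(c_j)\quad(z_{j-1}<r<c_j),\qquad Q(c_j)\geq\Omega^2(r)\geq Q(r)\quad(c_j<r<z_j).
\label{3.2}
\end{align}
Differentiating the first expression in (\ref{3.1}) gives, almost everywhere,
\begin{align}
(\Omega^2)'=\frac{(u^2)'\,(\Omega^2-Q)}{A_j^2-u^2}.
\label{3.3}
\end{align}
By (\ref{3.2}) this is nonpositive on both sides of $c_j$. Also by (\ref{3.2}), $\Omega$ can only jump downward at $c_j$ or at $z_j$. Thus $\Omega$ is nonincreasing on the whole half-line, and $\Omega\geq k$. Its reciprocal $L=1/\Omega$ is nondecreasing, with
\begin{align}
0<L_0\equiv\frac{A_1}{u'(0)}\leq L(r)\leq\frac1k.
\label{3.4}
\end{align}
The values of $\Omega$ just before and just after $z_j$ are $|u'(z_j)|/A_j$ and $|u'(z_j)|/A_{j+1}$. It follows that $A_j\leq A_{j+1}$, which is the classical Sonin-P\'olya theorem \cite{Szego1975}.

Finally, define $\theta$ on $[z_{j-1},z_j]$ by $u=A_j\sin\theta$, with $\theta$ increasing from $(j-1)\pi$ to $j\pi$. Then $\theta$ is continuous on the half-line, and (\ref{3.1}) says that $\theta'=\Omega=1/L$.

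\subsection{Implications for real energy scattering}

Suppose first that $V$ vanishes for $r>a$. Then $A_j=1$ for large $j$, so $A_j\leq1$ for all $j$ and $u^2\leq\sin^2\theta$ everywhere. In (\ref{2.3}) we take $R>a$ to be a zero of $u$, so that the last term vanishes. As in the proof of van der Corput's lemma \cite{Stein1993}, we now integrate by parts against the monotone function $L$. Since $\sin2\theta$ is continuous and vanishes at both ends, we obtain
\begin{align}
\delta'(k)\leq-\int_0^R\cos2\theta\,dr=-\frac12\int_0^RL\,d(\sin2\theta)=\frac12\int_{(0,R)}\sin2\theta\,dL\leq\frac12\left(\frac1k-L_0\right).
\label{3.5}
\end{align}

For a well of infinite range, set $V$ to zero beyond $R$. This gives another monotone well, whose phase shift $\delta_R$ tends to $\delta$ and obeys the variable phase equation \cite{Calogero1967}
\begin{align}
\partial_R\delta_R=-k^{-1}V(R)\sin^2(kR+\delta_R).
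\label{3.6}
\end{align}
Differentiating with respect to $k$ gives $|\partial_R\delta_R'|\leq C|V(R)|(1+R+|\delta_R'|)$, uniformly for $k$ in a compact subset of $(0,\infty)$. By (\ref{1.1}) and Gronwall's inequality, $\delta_R'$ stays bounded and converges uniformly on such a set as $R\to\infty$. Its limit is therefore $\delta'$. The cutoff does not change $L_0$ once $R>c_1$, so $\delta'\leq(1/k-L_0)/2$ holds for every monotone well.

Since $L_0>0$ and $E\,d\delta/dE=k\delta'/2$, we have proved (\ref{1.2}). If the well has finite depth $V_0$, then (\ref{3.2}) gives $L_0\geq(k^2+V_0)^{-1/2}$, and so
\begin{align}
E\frac{d\delta}{dE}\leq\frac14\left[1-\left(\frac{E}{E+V_0}\right)^{1/2}\right].
\label{3.7}
\end{align}
By (\ref{2.2}), a continuum resonance of positive width must have $\Gamma_1>4E_1$. This is the forward implication in (\ref{1.3}).

To obtain (\ref{1.5}), let $\delta_0$ be the continuous phase with $\tan\delta_0=\Gamma/(E_0-E)$. The quantity to be maximized in (\ref{1.5}) equals $|\sin(\delta_0-\delta)|$. Between $E_0-\Gamma$ and $E_0+\Gamma$ the phase $\delta_0$ rises by $\pi/2$. By (\ref{1.2}), the change in $\delta$ is less than
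\begin{align}
\frac14\ln\frac{E_0+\Gamma}{E_0-\Gamma}\leq\frac14\ln3.
\label{3.8}
\end{align}
Thus $\delta_0-\delta$ covers an interval of length $\pi/2-(\ln3)/4$. Somewhere in that interval $|\sin(\delta_0-\delta)|$ is at least $\sin[\pi/4-(\ln3)/8]>0.6$, as claimed. The same argument applies if any constant background phase is added to $\delta_0$.

\subsection{The widths that occur}

We now show that every width not excluded above does occur. The scaling $V(r)\to\lambda^2V(\lambda r)$ multiplies all energies and widths by $\lambda^2$, so we may take $E_1=1$. Choose integers $n\geq0$ and $j\geq1$, and real parameters $0<t<1$ and $a$ with $|a-j\pi|<\pi/4$. Set
\begin{align}
x=t(\arccot t+n\pi),\qquad q=\frac{j\pi+\pi/4+x}{a},\qquad b=\frac xq,
\label{3.9}
\end{align}
so that $q>1$ and $0<b<a$. Consider the two-step monotone well
\begin{align}
V(r<b)=1-\frac{q^2}{t^2},\qquad V(b<r<a)=1-q^2,\qquad V(r>a)=0.
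\label{3.10}
\end{align}
At $k=1$ the inner solution is proportional to $\sin(qr/t)$, which has $u'/u=q$ at $r=b$. On the outer step the solution is therefore proportional to $\sin[q(r-b)+\pi/4]$. The argument of this sine reaches $j\pi+\pi/2$ at $r=a$. Hence $u'(a)=0$, the amplitude on the outer step is one, and $u=\pm\cos(r-a)$ for $r>a$. Matching at $b$ shows that the squared inner amplitude is $(1+t^2)/2$. We then find
\begin{align}
\int_0^b(2u^2-1)\,dr=-\frac{(1-t^2)x+t^2}{2q},\qquad\int_b^a(2u^2-1)\,dr=\frac1{2q}.
\label{3.11}
\end{align}
Using (\ref{2.3}) with $R=a$ we obtain
\begin{align}
\delta(1)=\frac\pi2-a\pmod\pi,\qquad\delta'(1)=\frac{(1-t^2)(1-x)}{2q}.
\label{3.12}
\end{align}
When $a=j\pi$ and $\delta'(1)\neq0$ there is thus a continuum resonance at $E_1=1$, with $\Gamma_1=2/\delta'(1)$.

Take $n=0$. Then $x<\pi/4$ and $dx/dt=\arccot t-t/(1+t^2)>0$, so that $\partial_t\delta'(1)<0$ at fixed $a$. With $a=j\pi$, the slope $\delta'(1)$ falls from $2j/(4j+1)$ to zero as $t$ runs from $0$ to $1$. As $j$ is arbitrary, every slope in $(0,1/2)$ is attained, and with it every $\Gamma_1>4$.

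Take instead $n=j$ and $a=j\pi$. At $t=1/2$ we have $q\leq2$ and $x>n\pi/2$, so $\delta'(1)\to-\infty$ as $n\to\infty$. For each $n$ the slope tends to zero as $t\to1$. By continuity every $\Gamma_1<0$ is attained. This completes the proof of (\ref{1.3}), and shows that the constant in (\ref{1.2}) is best possible, even at a continuum resonance.

\subsection{Breit-Wigner poles in the complex energy plane}

The forward implication in (\ref{1.4}) follows from (\ref{1.3}) and $\Gamma_2>0$. For the converse we again take $E_1=1$, fix $\Gamma_1>4$, and define $p=\kappa-i\gamma$ by $p^2=1-i\Gamma_1$, $\kappa>0$. We start from a well (\ref{3.10}) with $n=0$, $a=j\pi$ and $t=t_0$ that has this Breit-Wigner width, and add a third step that is very long and very shallow. The step will create a pole at $p$ while barely affecting the real axis. That an exponentially weak and distant perturbation can create poles is known, see Froese and Herbst \cite{Froese2017}.

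At complex momentum $\omega$, let $C_+(\omega)e^{i\omega r}+C_-(\omega)e^{-i\omega r}$ be the exterior form of the solution for (\ref{3.10}) that has $u(0)=0$, $u'(0)=1$. The coefficients are smooth in $\omega$, $a$ and $t$. We have $C_+(p)\neq0$, since otherwise a self-adjoint Hamiltonian would have a square-integrable eigenfunction with nonreal eigenvalue. If $C_-(p)=0$ for the starting well, then $p^2$ is already an outgoing eigenvalue. We may therefore assume that $C_-(p)\neq0$.

Lower the potential by $\epsilon>0$ for all $r<R$, where $R>a$. The result is a monotone well of range $R$. With $\omega=(p^2+\epsilon)^{1/2}$, its outgoing condition $u'(R)=ipu(R)$ reads
\begin{align}
\epsilon\,e^{2i\omega R}C_+(\omega)-(\omega+p)^2C_-(\omega)=0.
\label{3.13}
\end{align}
For $k$ near one put $\tilde k=(k^2+\epsilon)^{1/2}$ and $\psi=\tilde kR+\delta(\tilde k)$. The new phase shift obeys $\tan(kR+\tilde\delta)=(k/\tilde k)\tan\psi$, so that modulo $\pi$
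\begin{align}
\tilde\delta(k)=\delta(\tilde k)+(\tilde k-k)R+\arg\left[1+i(k/\tilde k-1)e^{-i\psi}\sin\psi\right].
\label{3.14}
\end{align}
Both $\tilde\delta-\delta$ and $\tilde\delta'-\delta'$ are therefore $O(\epsilon R)$.

For a large integer $m$ we now trade $R$ and $\epsilon$ for bounded real parameters $s$ and $\tau$, by setting
\begin{align}
R=\frac{\pi m}{\kappa}+s,\qquad\epsilon=e^{\tau-2\gamma R}.
\label{3.15}
\end{align}
Then $\epsilon e^{2ipR}=e^{\tau+2i\kappa s}$, while $\epsilon R$ and $(\omega-p)R$ tend to zero as $m\to\infty$. Let $F_m(a,t,\tau,s)\in\mathbb R^2\times\mathbb C$ have as its components $\tilde\delta(1)-\pi/2$ (on the branch near zero), $\tilde\delta'(1)-2/\Gamma_1$, and the left-hand side of (\ref{3.13}). The map $F_m$ is continuous. For $(a,t)$ near $(j\pi,t_0)$ and bounded $(\tau,s)$ it converges uniformly to
\begin{align}
F=\left(j\pi-a,\quad\delta'(1)-\frac2{\Gamma_1},\quad e^{\tau+2i\kappa s}C_+(p)-4p^2C_-(p)\right).
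\label{3.16}
\end{align}
Since $C_\pm(p)\neq0$, the map $F$ has a zero with $a=j\pi$ and $t=t_0$. Its Jacobian there is block triangular, with diagonal blocks of determinant $-1$, $\partial_t\delta'(1)<0$ and $2\kappa e^{2\tau}|C_+(p)|^2>0$. Thus $F$ has a continuous local inverse. For large $m$ the map $y\mapsto y-F_m(F^{-1}(y))$ sends a small closed ball about the origin into itself. By Brouwer's theorem it has a fixed point, which gives a zero of $F_m$.

The corresponding three-step well has a continuum resonance at $E_1=1$ with width $\Gamma_1$, and has $1-i\Gamma_1$ as an exact outgoing eigenvalue. This proves (\ref{1.4}).

\section{The Square Well}
\label{S4}

\subsection{General features}

We take $V=-V_0$ for $r<1$ and $V=0$ for $r>1$, and write $K=(k^2+V_0)^{1/2}$ and $\phi=k+\delta$. The matching condition is $k\cot\phi=K\cot K$. We use the branch on which $\phi$ and $K$ pass through each multiple of $\pi/2$ together, so that $\delta\to0$ as $k\to\infty$. Differentiation gives the known slope (cf.\ \cite{Luna2016})
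\begin{align}
\delta'=\frac{V_0}{K^2}\cos\phi\left(\frac{\sin\phi}k-\cos\phi\right)=-\frac{V_0\cos K\,h(K)}{k^2+V_0\cos^2K},\qquad h(K)=\cos K-\frac{\sin K}K.
\label{4.1}
\end{align}
The number $N$ of bound states is the number of integers $n\geq0$ with $(n+1/2)\pi<V_0^{1/2}$. As $k\to0$ we have $\delta\to N\pi$, unless $V_0^{1/2}=(N+1/2)\pi$, in which case $\delta$ tends to $(N+1/2)\pi$ from below. Let $N_+$ and $N_-$ be the numbers of continuum resonances of positive and negative width. All zeros of $\delta'$ are strict extrema of $\delta$, so counting the net passages through odd multiples of $\pi/2$ gives Levinson's relation $N_--N_+=N$. It remains to find $N_+$.

\subsection{The number of continuum resonances}

For $y>\pi/2$ define the increasing positive function $\xi(y)$ by
\begin{align}
\xi+\arccot\xi=y.
\label{4.2}
\end{align}
Then $x_n=\xi((n+1/2)\pi)$ is the $n$th positive root of $\tan x=x$, and we set $x_0=0$. By (\ref{4.1}) the phase shift rises precisely when $x_n<K<(n+1/2)\pi$ for some $n\geq0$.

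If $x_n\leq V_0^{1/2}<(n+1/2)\pi$, the $n$th rising interval begins at threshold. On it $\delta$ stays between $n\pi$ and $(n+1/2)\pi$, so there is no resonance. If $V_0^{1/2}<x_n$, the interval runs from $k_-=(x_n^2-V_0)^{1/2}$ to $k_+=[(n+1/2)^2\pi^2-V_0]^{1/2}$. On it $\delta$ rises from $n\pi+\arctan k_--k_-$ to $(n+1/2)\pi-k_+$. It passes through $(n-j+1/2)\pi$, with $j$ an integer, if and only if $k_+<j\pi<k_-+\arccot k_-$. This requires $j\geq1$, and is then equivalent to
\begin{align}
\left(n+\tfrac12\right)^2\pi^2-j^2\pi^2<V_0<x_n^2-\xi(j\pi)^2.
\label{4.3}
\end{align}
The right endpoint exceeds the left by $w(j\pi)-w((n+1/2)\pi)$, where $w(y)=y^2-\xi(y)^2$. From (\ref{4.2}) and $0<1-\xi\arccot\xi<1/(3\xi^2)$ we obtain
\begin{align}
-\frac2{3\xi^3}<\frac{dw}{d\xi}=-\frac{2\xi(1-\xi\arccot\xi)}{1+\xi^2}<0.
\label{4.4}
\end{align}
The window (\ref{4.3}) is therefore nonempty exactly when $j\leq n$. Since $\xi(j\pi)>j\pi/2$, its length is less than $1/[3\xi(j\pi)^2]<4/(3\pi^2j^2)$. We conclude that $N_+$ is the number of pairs $1\leq j\leq n$ that satisfy (\ref{4.3}), and that the total number of continuum resonances is $N+2N_+$.

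The first window has $n=j=1$. With $x_1\approx4.4934$ and $\xi(\pi)\approx2.7984$ it is approximately $12.337<V_0<12.360$. A well in this window has one bound state and three continuum resonances, one of which has positive width. The depths $4$, $8$, $16$ and $24$ examined in \cite{Mannheim2026a} lie in no window.

In general the left endpoint of a window is $M\pi^2/4$, with
\begin{align}
M=(2n+1-2j)(2n+1+2j)\equiv1\pmod4.
\label{4.5}
\end{align}
Conversely, if $M\equiv1\pmod4$ and $M=d_1d_2$ with $0<d_1<d_2$, then $d_1\equiv d_2\pmod4$. Setting $j=(d_2-d_1)/4$ and $2n+1=(d_1+d_2)/2$ gives a window. Windows with different $M$ are too short to overlap. Hence, if $M\equiv1\pmod4$ has $d(M)$ divisors, then
\begin{align}
N_+=\left\lfloor\frac{d(M)}2\right\rfloor\qquad\text{for}~V_0~\text{just above}~\frac{M\pi^2}4.
\label{4.6}
\end{align}
The choice $M=5^{2l-1}$ gives $N_+=l$, so $N_+$ is unbounded. The exceptional depths are nevertheless rare. For each $j$, a window that meets $(0,X)$ has $(n-j+1/2)\pi<X^{1/2}$, which allows at most $X^{1/2}/\pi+1$ values of $n$. As $\sum j^{-2}$ converges, these windows have total length $O(X^{1/2})$.

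The positive widths that occur are very large. At a resonance (\ref{4.1}) becomes $k\delta'=(V_0/K^2)G(k)$, where $G(k)=-\sin k(\cos k+k\sin k)\leq1/(4k)$. Since $dG/dk=-\cos k(\cos k+2k\sin k)$, the positive critical values of $G$ are $k/(1+4k^2)$ at the roots of $\tan k=-1/(2k)$. The largest occurs at the first positive root $k_*\approx2.975$. Thus every positive square well width obeys
\begin{align}
\Gamma_1>\left(8k_*+\frac2{k_*}\right)E_1\approx24.5\,E_1.
\label{4.7}
\end{align}
This constant too is best possible, as we see by taking $V_0=K^2-k_*^2$ with $K$ a large root of $K\cot K=1/2$.

\subsection{Comparison with the eigenvalues}

For an outgoing eigenvalue write $p^2+V_0=P^2$, where $P=\mu-i\nu$ and $\mu,\nu>0$. The imaginary part of this relation allows us to set $T=\kappa/\mu=\nu/\gamma$. The real part then gives $V_0=(1-T^2)(\mu^2+\gamma^2)$, so $T<1$. We also have $P\pm p=(1\pm T)(\mu\mp i\gamma)$. The matching condition $P\cot P=ip$ is $e^{2iP}=-(P+p)/(P-p)$, and its modulus and argument yield
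\begin{align}
\gamma=\nu\coth\nu,\qquad\kappa=\mu\tanh\nu,\qquad\tan\mu=\frac\mu\gamma,\qquad D\equiv(\mu^2+\gamma^2)^{1/2}=V_0^{1/2}\cosh\nu.
\label{4.8}
\end{align}
Conversely, any positive solution of (\ref{4.8}) gives an outgoing eigenvalue. At fixed depth $\nu$ grows only like $\ln\mu$, so all but finitely many eigenvalues have $\Gamma_2\leq E_2/2$. For each of these, (\ref{1.5}) applies with $E_0=E_2$ and $\Gamma=\Gamma_2$.

To prove (\ref{1.6}), suppose that there is a continuum resonance at $k^2=E_2=\kappa^2-\gamma^2$. Then $K^2=\mu^2-\nu^2$. By the count above, a resonance requires $V_0>\pi^2/4>2.4$. We will use the elementary inequalities
\begin{align}
1<\gamma<1+\frac{\nu^2}3,\qquad\gamma<\cosh\nu,\qquad\nu^2<\frac12\cosh^2\nu,\qquad\nu^2<\frac{10}9\cosh\nu,
\label{4.9}
\end{align}
the last two of which follow from $\cosh\nu>1+\nu^2/2+\nu^4/24$.

We first show that $K$ is close to $\mu$. From (\ref{4.8}) and (\ref{4.9}) we have $\mu^2>D^2(1-1/V_0)$ and $K^2>D^2[1-3/(2V_0)]$. Hence $\mu>0.76D$ and $K>0.61D$, and so
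\begin{align}
0<\mu-K=\frac{\nu^2}{\mu+K}<\frac{3\nu^2}{4D}<\frac34\cdot\frac{10}9\cdot\frac2\pi<\frac\pi4.
\label{4.10}
\end{align}

We next show that $k>\gamma$. Since $\mu>\kappa>\gamma$ we have $\tan\mu>1$, and (\ref{4.10}) then gives $\cot K>0$. At a resonance the matching condition is $-k\tan k=K\cot K$, so $k>\pi/2$. This suffices if $\gamma\leq\pi/2$. If $\gamma>\pi/2$, then $1+\nu^2/3>\pi/2$, so that $\nu^2>1.7$ and $\sinh^2\nu>\nu^2(1+\nu^2/3)>\pi\nu^2/2$. From (\ref{4.8}) it follows that
\begin{align}
\kappa^2=V_0\sinh^2\nu-\nu^2>\left(\frac{\pi^3}8-1\right)\nu^2>2.87\nu^2,\qquad\gamma^2=\nu^2+\frac{\nu^2}{\sinh^2\nu}<\nu^2+\frac2\pi<1.38\nu^2.
\label{4.11}
\end{align}
Thus $\kappa^2>2\gamma^2$, and again $k>\gamma$. In both cases $\kappa\gamma=\gamma(k^2+\gamma^2)^{1/2}<\sqrt2\,k^2$.

Finally we bound the slope. From (\ref{4.8}) we have $|h(\mu)|=(\gamma-1)/D<\nu^2/(3D)$. For $y\geq1$ the derivative $dh/dy=-(1-y^{-2})\sin y-y^{-1}\cos y$ has square at most $1-y^{-2}+y^{-4}\leq1$. Together with (\ref{4.10}) this gives $|h(K)|<13\nu^2/(12D)$. Using $k^2+V_0\cos^2K\geq2kV_0^{1/2}|\cos K|$ in (\ref{4.1}) we obtain
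\begin{align}
k|\delta'|\leq\frac{V_0^{1/2}}2|h(K)|<\frac{13\nu^2}{24\cosh\nu}<\frac{65}{108},\qquad\frac{\Gamma_2}{|\Gamma_1|}=\frac{\kappa\gamma|\delta'|}k<\frac{65\sqrt2}{108}<0.86.
\label{4.12}
\end{align}
This proves (\ref{1.6}) for either sign of $\Gamma_1$.

\section{Final Comments}
\label{S5}

The failure of the Breit-Wigner form that was found in \cite{Mannheim2026a} does not depend on the sharp edge of the square well or on the depths chosen there. With $\hbar$ restored, the time delay $\hbar\,d\delta/dE$ of any monotone well is below $\hbar/4E$. An s-wave phase shift that rises faster than this at even one energy cannot come from such a well. A hard core of radius $r_c$ in front of a monotone well subtracts $kr_c$ from the phase shift, and so strengthens the bound to $\delta'<1/(2k)-r_c$.

The poles of a monotone well can have $\Gamma_2\ll E_2$, but by (\ref{1.5}) they do not give $f(E)$ the Breit-Wigner form. They can still be seen once a rapidly varying background, such as the hard sphere phase $-ka$, has been removed \cite{McVoy1967,Luna2016}. Our results concern the full phase shift in a single s-wave channel. They do not apply to potentials with a barrier, or to higher partial waves, where narrow shape resonances do occur. They also make no use of the pseudo-Hermitian interpretation of the Gamow vectors proposed in \cite{Mannheim2026a}.

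\appendix
\section{A depth-independent constraint on the imaginary part of the momentum}

For the square well it is shown in \cite{Mannheim2026a} that $\gamma>0$, and the stronger $\gamma>1/a$, which is visible in (\ref{4.8}), goes back to \cite{Nussenzveig1959}. We now obtain a comparable bound for every monotone well that vanishes beyond $r=a$.

Let $g$ be the Gamow vector with momentum $p=\kappa-i\gamma$. Let $u$ be the scattering solution at the real momentum $k=|p|$, with $u=\sin(kr+\delta)$ for $r\geq a$, and put $\phi=ka+\delta$. Integrating the derivative of the Wronskian gives
\begin{align}
(k^2-p^2)\int_0^aug\,dr=ip\sin\phi-k\cos\phi.
\label{A.1}
\end{align}
The right-hand side has squared modulus $k^2-k\gamma\sin2\phi$, and $|k^2-p^2|=2k\gamma$. The Cauchy-Schwarz inequality, together with (\ref{2.4}) and (\ref{2.3}), then gives
\begin{align}
k^2-k\gamma\sin2\phi\leq2k^2\gamma\int_0^au^2\,dr=k^2\gamma\left(a+\delta'(k)-\frac{\sin2\phi}{2k}\right).
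\label{A.2}
\end{align}
On dividing by $k^2\gamma$ and using (\ref{1.2}) we obtain
\begin{align}
\frac1\gamma\leq a+\delta'(k)+\frac{\sin2\phi}{2k}<a+\frac1{|p|}.
\label{A.3}
\end{align}
The coefficient of $a$ cannot be reduced. Indeed, in (\ref{4.8}) we may take $\nu$ small, then take $\mu$ to be a large root of $\tan\mu=\mu/\gamma$, and let the last equation fix $V_0$. This gives square wells with $\gamma a\to1$ and $|p|a\to\infty$. Thus, for poles with $|p|a\gg1$, no monotone well of range $a$ can improve at leading order on the smallest $\gamma$ that square wells allow.

\end{document}
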